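\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{$D=11$ supergravity dynamically coupled to supermembranes:\\
a complete action without auxiliary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an action for $D=11$ supergravity interacting with any number of
non-intersecting supermembranes. It contains the fermionic coordinate functions
$\hth$ to all orders and is exactly invariant, off the mass shell, under all 32
local supersymmetries and under $\kappa$--symmetry. Its membrane part is local,
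covariant and polynomial in $\hth$, and equals the usual supermembrane action
whenever the bulk fields solve the free equations. The bulk transformation rules
acquire smooth corrections, proportional to the free equations and confined to an
arbitrarily thin tube around the worldvolume; no $\delta(0)$ terms arise. We prove
that no local action of the same fields is invariant if the bulk rules are left
uncorrected. We derive the field equations with their sources to all orders in
$\hth$ and prove the gauge equivalence to the supergravity--bosonic membrane
system. The construction also covers superparticles, and for minimal $D=4$
supergravity it reproduces the known superfield action.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

A superbrane is a source for the supergravity fields in which it moves. To take
this into account one needs an action in which both the brane and supergravity
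are dynamical, and which has the gauge symmetries of both.

When an off--shell superspace is available, it is enough to add the two superfield
actions. Bandos, de Azc\'arraga, Izquierdo and Lukierski \cite{BAIL03} did so for
$D=4$, $N=1$ supergravity and the massless superparticle. They found the field
equations with sources and showed that, in the gauge $\hth=0$, these become the
equations of supergravity coupled to a bosonic particle. The method was later
applied to the $D=4$ superstring \cite{BI}, to the $D=4$ supermembrane \cite{BM}
and to membranes in matter--coupled supergravity \cite{BFLMS}.

This method is not available for $D=11$ supergravity \cite{CJS}. The superspace
constraints \cite{CF} required by the $\kappa$--symmetry of the supermembrane
\cite{BST} imply the sourceless field equations, and the pure spinor action
\cite{Ced} is written in other variables. The group manifold action of
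\cite{BAIL01} uses the values of the superfields on a single bosonic surface
containing the worldvolume. The sum of the component supergravity action and the
{\sl bosonic} membrane action keeps half of the local supersymmetry on the
worldvolume \cite{BdAI}, and is regarded as the $\hth=0$ gauge of a hypothetical
complete action. Bandos and de Azc\'arraga \cite{BdA} recovered from it the Dirac
equation for $\hth$, discussed the sources linear in $\hth$, and proposed to
restore the full local supersymmetry order by order. The membrane action through
second order in $\hth$ had been shown in \cite{dWPP} to be $\kappa$--invariant, to
that order, for unrestricted backgrounds. To our knowledge, no fully invariant
action with the complete $\hth$ dependence has been given in $D=11$.

In this paper we construct such an action. Its variables are the
Cremmer--Julia--Scherk (CJS) fields $\phi=(e^a,\psi,C)$ and the coordinate
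functions $(\hx,\hth)$ of a timelike embedded worldvolume $W$, which may have
several components. We establish the following.
\begin{itemize}
\item[(A)] {\sl There is a local covariant functional $S_{M2}[\phi,\hx,\hth]$,
defined for off--shell $\phi$ and of degree at most 64 in $\hth$ and its
derivatives, which equals the Bergshoeff--Sezgin--Townsend (BST) action on every
solution of free supergravity.}
\item[(B)] {\sl The sum $S=S_{SG}+S_{M2}$ is exactly invariant under local
supersymmetry with an unrestricted parameter and under $\kappa$--symmetry. On the
bulk fields these transformations differ from the usual ones by smooth terms,
linear in the free field equations and supported in an arbitrarily thin tube
around $W$.}
\item[(C)] {\sl With the unmodified CJS rules, no local membrane action of these
variables is invariant.}
\item[(D)] {\sl The field equations of $S$ have sources known to all orders in
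$\hth$. The gauge $\hth=0$ can be fixed globally, and turns $S$ into the
supergravity--bosonic membrane action.}
\end{itemize}

The starting point is the St\"uckelberg idea of performing a finite gauge
transformation whose parameter is the Goldstone field. In supergravity it goes
back to \cite{VS}; see \cite{Stu} for its use with off--shell multiplets. The
on--shell link between such transformations and superspace is the one that
underlies the rheonomic approach \cite{CDF} and normal coordinate expansions
\cite{NC}. The new point here is the treatment of an {\sl open} algebra. The finite
transformations then do not form a group, and their effect on the brane depends
on how $\hth$ is continued away from $W$. We show that this dependence is itself
pure gauge, and that the failure of the group law supplies exactly the
corrections needed in (B).

The paper is arranged as follows. Sec.~I collects the known facts about $D=11$
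supergravity that we use. Sec.~II studies finite supersymmetry transformations off
the mass shell and relates them to the Wess--Zumino (WZ) gauge. Sec.~III recalls
the supermembrane in a background. In Sec.~IV we present the coupled action, prove
(A), (B) and (C), and derive the equations of motion. Sec.~V deals with the gauge
fixing and with other systems, including that of \cite{BAIL03}. We conclude in
Sec.~VI. Two technical steps are given in the Appendices.

\section{$D=11$ SUPERGRAVITY IN SPACETIME AND IN SUPERSPACE}

Our conventions agree with those of \cite{FVP,dWPP} up to rescalings of the
fields and the sign of the spin connection. Spacetime $M$ is connected and
noncompact, with mostly plus signature and a fixed spinor bundle, and $C$ is a
globally defined three--form. Fields are smooth and take values in a Grassmann
algebra with an arbitrary finite number of generators. Smooth functions of even
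elements are defined by Taylor expansion, and geometric conditions refer to the
{\sl body}, {\it i.e.} to the part of degree zero in the generators. An operator
$1+N$ in which $N$ contains a fermionic factor is therefore inverted by a finite
geometric series. Infinitesimal variations have compact support. Majorana spinors
obey $\bar\lambda\gamma^{(r)}\chi=\mp\bar\chi\gamma^{(r)}\lambda$, with the upper
sign for rank $r=1,2$ and the lower one for $r=3$.

\subsection{Action and local supersymmetry}

The CJS action is
\begin{equation}
S_{SG}=\int d^{11}x\,\mathcal{L},\qquad
\mathcal{L}=e\Big(R-\bar\psi_\mu\gamma^{\mu\nu\rho}D_\nu\psi_\rho
-\tfrac1{48}(dC)_{abcd}(dC)^{abcd}+\dots\Big),
\end{equation}
where the dots stand for the Chern--Simons, Pauli and four--fermion terms. The
supercovariant connection $\omega$ and field strength $F$ are defined by (wedge
products are understood)
\begin{equation}\label{omF}
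de^a+\omega^a{}_be^b=\tfrac14\bar\psi\gamma^a\psi,\qquad
dC+\tfrac18e^ae^b\,\bar\psi\gamma_{ab}\psi=\tfrac1{4!}e^ae^be^ce^dF_{abcd}.
\end{equation}
Local supersymmetry acts by
\begin{equation}\label{susy}
\delta_\ep e^a=\tfrac12\bar\ep\gamma^a\psi,\qquad
\delta_\ep\psi=\cD\ep:=d\ep+\cA\ep,\qquad
\delta_\ep C=-\tfrac14e^ae^b\,\bar\ep\gamma_{ab}\psi,
\end{equation}
\begin{equation}\label{calA}
\cA=\tfrac14\omega^{ab}\gamma_{ab}+e^at_a,\qquad
t_a=\tfrac1{288}\big(\gamma_a{}^{bcde}-8\delta_a^b\gamma^{cde}\big)F_{bcde}.
\end{equation}
A {\sl local function} is smooth in $e_\mu^a$ and polynomial in the other fields,
in the parameters and in finitely many derivatives of all of them. We regard
$\delta_\ep$ as an even derivation of local functions that commutes with
$\partial_\mu$ and does not act on the parameters. We shall use four properties
of the theory. The first two are as follows.

{\bf (P1)} $\delta_\ep\mathcal{L}$ is a total derivative \cite{CJS}.

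{\bf (P2)} $\delta_\ep$ preserves the weight defined by
\begin{equation}\label{weights}
[e]=[C]=0,\qquad[\psi]=\tfrac12,\qquad[\partial_\mu]=1,\qquad[\ep]=-\tfrac12 .
\end{equation}
In particular, no field has negative weight.

\subsection{On--shell nature of the gauge algebra}

We write $\delta S_{SG}=\int d^{11}x\,\cE_i(\phi)\,\delta\phi^i$. The gravitino
term of the integrand is $-2e\,\delta\bar\psi_\mu\gamma^{\mu\nu\rho}\cD_\nu\psi_\rho$.
The gravitino equation has weight $3/2$ and the bosonic ones have weight 2. The
notation $f\approx0$ means that $f$ is a finite linear combination of the
$\cE_i(\phi)$ and their derivatives, with smooth coefficients.

Let $B_b$, with $b=(\xi^\mu,L^{ab},\Lambda_{\mu\nu})$, be the sum of a
diffeomorphism, a local Lorentz transformation and a gauge transformation
$\delta C=d\Lambda$. Let $G_\lambda=\delta_\eta+B_b$ for $\lambda=(\eta,b)$. Then
\cite{CJS,FVP,dWPP}
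\begin{equation}\label{alg}
[\delta_\ep,\delta_\eta]=\delta_{-\xi^\mu\psi_\mu}+B_{(\xi,L,\Lambda)}+K(\ep,\eta),
\qquad\xi^\mu=\tfrac12\bar\eta\gamma^\mu\ep .
\end{equation}
Here $L$ and $\Lambda$ are bilinear in the undifferentiated $\ep$ and $\eta$ (see
Eq.~(2.12) of \cite{dWPP}). The non--closure term $K$ acts only on $\psi$ and is
linear in the gravitino equation. By covariance, $[\delta_\ep,B_b]$ is a
supersymmetry transformation with parameter linear in $\xi^\mu\partial_\mu\ep$ and
$L^{ab}\gamma_{ab}\ep$. This gives the third property.

{\bf (P3)} For field independent $\lambda$ one has
$[\delta_\ep,G_\lambda]\approx G_{c\lambda}$, where $c$ is a matrix of local
functions, linear in $\ep$. No derivative acts on $\lambda$.

\subsection{Superspace constraints}

Every solution of $\cE_i=0$ is the $\theta=0$ restriction of superforms $E^a$,
$\Psi^\alpha$, $w^{ab}$, $\mathbf{C}$ that satisfy \cite{CF,CDF,GSS}
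\begin{equation}\label{constr}
dE^a+w^a{}_bE^b=\tfrac14\bar\Psi\gamma^a\Psi,\qquad
\cD\Psi=\tfrac12E^aE^bT_{ab},\qquad
d\mathbf{C}+\tfrac18E^aE^b\bar\Psi\gamma_{ab}\Psi
=\tfrac1{4!}E^aE^bE^cE^d\,\mathbf{F}_{abcd},
\end{equation}
with $\cD$ built from $w$ and $\mathbf{F}$. They can be taken in the WZ gauge
\cite{BAIL03,BdA,NC}
\begin{equation}\label{WZ}
i_\theta E^a=0,\qquad i_\theta\Psi=\theta,\qquad i_\theta w^{ab}=0,\qquad
i_\theta\mathbf{C}=0,
\end{equation}
where $i_\theta$ is the contraction with $\theta^\alpha\partial/\partial\theta^\alpha$.

For a section $s$ of superspace over $M$ put $\phi_s=s^*(E^a,\Psi,\mathbf{C})$.
The pull--backs of the first and third constraints are Eqs.~(\ref{omF}), so that
$s^*w=\omega(\phi_s)$ and $s^*\mathbf{F}=F(\phi_s)$. Let $s$ be displaced by a
vector $v$ with $i_vE^a=0$ and $i_v\Psi=\ep$. Cartan's formula $i_vd+di_v$ and
Eqs.~(\ref{constr}) then reproduce (\ref{susy}). This is the last property.

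{\bf (P4)} Under such a displacement $\phi_s$ changes by $\delta_\ep\phi_s$, plus a
Lorentz and a three--form gauge transformation with parameters proportional to
$i_vw$ and $i_v\mathbf{C}$.

\section{FINITE SUPERSYMMETRY TRANSFORMATIONS AND THE WESS--ZUMINO GAUGE}

\subsection{Finite transformations off the mass shell}

Let $f$ be a local function of weight zero that does not contain $\ep$. Consider a
monomial of $\delta_\ep^nf$, with $k$ derivatives in total. It has $n$ factors of
$\ep$, so (P2) gives $k\le n/2$. At least $n/2$ of these factors are then
undifferentiated. As $\ep$ has 32 anticommuting components,
\begin{equation}\label{term}
\delta_\ep^nf=0\qquad\mbox{for } n>64 .
\end{equation}
The same count shows that all the series in this section terminate. Hence
\begin{equation}
\phi'=U_\ep\phi:=e^{\delta_\ep}\phi
\end{equation}
is a local function of $\phi$ and $\ep$, for any smooth $\ep$. Since $\delta_\ep$
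is a derivation, $f(U_\ep\phi)=(e^{\delta_\ep}f)(\phi)$ for every local $f$, and
$U_\ep^{-1}=U_{-\ep}$. The family $\phi_t=U_{t\ep}\phi$ solves
\begin{equation}\label{flow}
\partial_t\phi_t=(\delta_\ep\phi)|_{\phi=\phi_t},\qquad\phi_0=\phi .
\end{equation}
It is the only solution. Indeed, any solution has
$\partial_t^n\phi_t=(\delta_\ep^n\phi)|_{\phi_t}$, which vanishes for large $n$,
and so equals its Taylor polynomial in $t$.

By (P1), $\mathcal{L}(\phi')-\mathcal{L}(\phi)=\sum_{n\ge1}\delta_\ep^{n-1}(\delta_\ep\mathcal{L})/n!$
is a total derivative. Varying this relation we find
\begin{equation}\label{inv}
\int d^{11}x\,\cE_i(\phi')\,\delta\phi'^i=\int d^{11}x\,\cE_i(\phi)\,\delta\phi^i
\end{equation}
for arbitrary variations of {\sl both} $\phi$ and $\ep$. Thus (\ref{inv}) remains
true when $\ep$ depends on the fields. Denote by $DU_\ep$ the linearization of
$U_\ep$ in $\phi$. It is a differential operator whose inverse, $DU_{-\ep}$ taken
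at $\phi'$, is also differential. Setting $\delta\ep=0$ in (\ref{inv}) and
integrating by parts, we obtain
\begin{equation}\label{ideal}
\cE_i(\phi')\approx0,\qquad\mbox{and at first order in $\ep$,}\qquad
\delta_\ep\cE_i\approx0 .
\end{equation}

\subsection{Relation with the Wess--Zumino gauge}

Let $\phi$ solve the free equations, and consider the sections
$s_{t\ep}(x)=(x,t\ep(x))$. By (\ref{WZ}) their velocity
$v=\ep^\alpha\partial/\partial\theta^\alpha$ has $i_v\Psi=\ep$ and annihilates
$E^a$, $w$ and $\mathbf{C}$. By (P4) the pulled back fields solve (\ref{flow}).
Uniqueness then gives
\begin{equation}\label{pull}
U_\ep\phi=s_\ep^*(E^a,\Psi,\mathbf{C})\qquad\mbox{if }\ \cE_i(\phi)=0 .
\end{equation}
{\sl On the mass shell, $U_\ep\phi$ consists of the WZ gauge superforms evaluated
on the surface $\theta=\ep(x)$.} The left hand side of (\ref{pull}) continues to
exist off the mass shell.

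\subsection{Dependence on the parameter}

Let $\partial_\zeta\phi'$ be the variation of $U_\ep\phi$ under $\delta\ep=\zeta$
at fixed $\phi$, and let ${\rm ad}=[\delta_\ep,\,\cdot\,]$. The derivative of the
exponential $e^{\delta_\ep}$ is $V_\zeta\,e^{\delta_\ep}=e^{\delta_\ep}V'_\zeta$,
where
\begin{equation}
V_\zeta=\sum_{n\ge0}\frac{{\rm ad}^n\delta_\zeta}{(n+1)!},\qquad
V'_\zeta=\sum_{n\ge0}\frac{(-{\rm ad})^n\delta_\zeta}{(n+1)!}.
\end{equation}
Applying both forms to the fields gives
\begin{equation}\label{duh}
\partial_\zeta\phi'=DU_\ep\,(V_\zeta\phi)=(V'_\zeta\phi)|_{\phi=\phi'} .
\end{equation}

Define parameters $\lambda_n$ recursively by
\begin{equation}
\lambda_0=(\zeta,0),\qquad\lambda_{n+1}=\delta_\ep\lambda_n+c\lambda_n .
\end{equation}
We claim that ${\rm ad}^n\delta_\zeta\approx G_{\lambda_n}$. Suppose that
${\rm ad}^n\delta_\zeta=G_{\lambda_n}+Y$ with $Y\phi\approx0$. By (P3),
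$[\delta_\ep,G_{\lambda_n}]\approx G_{\lambda_{n+1}}$, the term
$\delta_\ep\lambda_n$ coming from the field dependence of $\lambda_n$. Moreover,
$[\delta_\ep,Y]\phi=\delta_\ep(Y\phi)-Y(\delta_\ep\phi)\approx0$ by (\ref{ideal}).
This proves the claim. Summing over $n$,
\begin{equation}\label{dec}
V_\zeta=G_{\lambda(\zeta)}+Y_\zeta,\qquad
V'_\zeta=G_{\lambda'(\zeta)}+Y'_\zeta,\qquad
Y_\zeta\phi\approx0\approx Y'_\zeta\phi .
\end{equation}
Every term of $Y_\zeta$ and $Y'_\zeta$ contains $\ep$ or its derivatives. The
recursion never differentiates $\zeta$. Therefore {\sl the parameters
$\lambda(\zeta)=(A\zeta,b(\zeta))$ and $\lambda'(\zeta)=(A'\zeta,b'(\zeta))$ are
pointwise linear in $\zeta$}. The matrices $A$ and $A'$ are of the form
$1+O(\ep)$, and hence invertible. From (\ref{alg}), up to terms $O(\ep^2)$,
\begin{equation}\label{low}
A\zeta=\zeta-\tfrac14(\bar\zeta\gamma^\mu\ep)\psi_\mu,\qquad
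\xi^\mu(\zeta)=-\xi'^\mu(\zeta)=\tfrac14\bar\zeta\gamma^\mu\ep,\qquad
Y_\zeta=-Y'_\zeta=\tfrac12K(\ep,\zeta).
\end{equation}

\section{SUPERMEMBRANE IN A SUPERGRAVITY BACKGROUND}

Let $W$ be an oriented three--manifold without boundary, with coordinates
$\sigma^m$, and let $\hx:W\to M$ be a proper timelike embedding. Each component of
$W$ is one membrane. Since $3+3<11$, worldvolumes in general position neither
intersect nor self--intersect. A hat denotes pull--back to $W$. The bosonic
membrane action is
\begin{equation}\label{S0}
S_0[\phi,\hx]=-T\int_W\big(d^3\sigma\sqrt{-g}+\hat C\big),\qquad
g_{mn}=\hat e_m^a\hat e_{na}.
\end{equation}
Put $\gamma_m=\hat e_m^a\gamma_a$ and
$\Gamma=\epsilon^{mnk}\gamma_{mnk}/(3!\sqrt{-g})$, with $\epsilon^{012}=1$. Then
$\Gamma^2=1$ and
$\Gamma\gamma^k=\gamma^k\Gamma=\epsilon^{mnk}\gamma_{mn}/(2\sqrt{-g})$.

The BST action \cite{BST} is (\ref{S0}) with $\hat e^a$ and $\hat C$ replaced by
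the pull--backs of $E^a$ and $\mathbf{C}$ by $\hat Z=(\hx,\hth)$. It is defined for
on--shell backgrounds, and is invariant under the $\kappa$--symmetry
\begin{equation}\label{kBST}
i_{\delta\hat Z}E^a=0,\qquad i_{\delta\hat Z}\Psi=(1+\Gamma)\kappa,
\end{equation}
with $\Gamma$ built from the pull--back of $E^a$.

The bosonic action is defined for all $\phi$. From (\ref{susy}),
$\delta_\eta\sqrt{-g}=\frac12\sqrt{-g}\,\bar{\hat\eta}\gamma^m\hat\psi_m$ and
$\delta_\eta\hat C=-\frac12d^3\sigma\sqrt{-g}\,\bar{\hat\eta}\Gamma\gamma^m\hat\psi_m$,
so that
\begin{equation}\label{dS0}
\delta_\eta S_0=-\frac T2\int_Wd^3\sigma\sqrt{-g}\;
\bar{\hat\eta}\,(1-\Gamma)\gamma^m\hat\psi_m .
\end{equation}
Hence, as found in \cite{BdAI}, the action
\begin{equation}\label{Su}
S_u[\phi,\hx]=S_{SG}[\phi]+S_0[\phi,\hx]
\end{equation}
is invariant off shell under $\delta_\eta$ whenever $\hat\eta=(1+\Gamma)\kappa$. It
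is also invariant under $B_b$, which acts on the membrane by
$\delta\hx^\mu=-\xi^\mu(\hx)$.

\section{COMPLETE ACTION FOR THE SUPERGRAVITY--SUPERMEMBRANE SYSTEM}

\subsection{The action}

We first continue $\hth$ to a spacetime spinor $\ep=\ep[\hth,\hx,e]$. We transport
$\hth(\sigma)$ along the geodesics normal to $W$ at $\hx(\sigma)$, using the
Levi--Civita connection of $e^a$. We then multiply by a cutoff function that equals
one near $W$ and is supported in a closed tube $\cT$ around it. The tube is a disc
bundle over $W$ and may be as thin as we wish. Compactly supported variations of
$\hth$, $\hx$ and $e$, at fixed cutoff, produce a compactly supported variation of
$\ep$, which we denote by $\delta\ep[\delta\hth,\delta\hx,\delta e]$.

The geodesic and transport equations determine recursively the Taylor coefficients,
in the normal directions, of the exponential map and of the transported spinor.
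Inverting the first of these series, we see that each derivative of $\ep$ on $W$ is
a linear combination of $\hth$ and finitely many of its worldvolume derivatives.
The coefficients are local in $e$ and $\hx$, and do not involve the cutoff.

The action of the interacting system is
\begin{equation}\label{S}
S=S_{SG}[\phi]+S_{M2}[\phi,\hx,\hth],\qquad
S_{M2}:=S_0[U_\ep\phi,\hx]
=\sum_{n=0}^{64}\frac1{n!}\,\delta_\ep^nS_0\,\Big|_{\ep=\ep[\hth,\hx,e]} .
\end{equation}
The variations are taken with $\ep$ inert, and $\ep[\hth,\hx,e]$ is substituted
afterwards. The sum stops by the count that led to (\ref{term}). By the preceding
paragraph, $S_{M2}$ is a local functional of $\phi$, $\hx$ and $\hth$ alone. It is
invariant under reparametrizations and under the $B_b$, because every step of its
construction is covariant. From (\ref{dS0}), its first terms are
\begin{equation}\label{S2}
S_{M2}=S_0-\frac T2\int_Wd^3\sigma\sqrt{-g}\;\bar{\hth}(1-\Gamma)\gamma^m
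\big(\hat\psi_m+\tfrac12\cD_m\hth\big)+O(\hth^2\psi^2)+O(\hth^3).
\end{equation}
Since $s_\ep\circ\hx=(\hx,\hth)$, Eq.~(\ref{pull}) shows that {\sl $S_{M2}$ equals
the BST action, to all orders in $\hth$, for every solution of the free
supergravity equations}. This proves (A).

The choice of continuation matters only off shell and at high order. Let us change
$\ep$ by $\zeta$, with $\hat\zeta=0$. Then $\lambda'(\zeta)$ vanishes on $W$, so
$G_{\lambda'(\zeta)}$ does not change $\hat e'^a$ or $\hat C'$. By (\ref{duh}) and
(\ref{dec}), the only contribution to $\delta S_{M2}$ comes from $Y'_\zeta e$ and
$Y'_\zeta C$, which have weight zero and vanish on shell. A term of these that
survives on $W$ contains a field equation and a derivative of $\zeta$. If it has
$n-1$ factors of $\ep$, its weight is at least $\frac32+1-\frac n2$, so that
$n\ge5$. Thus {\sl $S_{M2}$ is independent of the continuation through fourth order
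in $\hth$}.

\subsection{Gauge symmetries of the coupled system}

Let us first treat $\ep$ as an independent spacetime field, with
$\hth:=\ep(\hx)$. The $B_b$ act on $\ep$ as on any spinor. By (\ref{inv}),
\begin{equation}\label{key}
\delta S=\delta S_u[\phi',\hx],\qquad\phi'=U_\ep\phi,
\end{equation}
for arbitrary variations of $\phi$, $\hx$ and $\ep$.

{\it Local supersymmetry.} By (\ref{duh}), the variation $\delta\phi=V_\zeta\phi$,
$\delta\ep=-\zeta$, $\delta\hx=0$ leaves $\phi'$ unchanged, and so it is a symmetry.
Given an arbitrary $\eta(x)$, take $\zeta=A^{-1}\eta$ and subtract the symmetry
$B_{b(\zeta)}$. By (\ref{dec}) the result is
\begin{equation}\label{ls}
\Delta_\eta\phi=\delta_\eta\phi+Y_\zeta\phi,\qquad
\Delta_\eta\hx^\mu=\hat\xi^\mu(\zeta),\qquad
\Delta_\eta\ep=-\zeta-B_{b(\zeta)}\ep .
\end{equation}
Using (\ref{low}),
\begin{equation}
\Delta_\eta\hx^\mu=\tfrac14\bar{\hat\eta}\gamma^\mu\hth+O(\hth^2),\qquad
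\Delta_\eta\hth=-\hat\eta-\tfrac14(\bar{\hat\eta}\gamma^\mu\hth)\,\psi_\mu(\hx)+O(\hth^2),
\end{equation}
in agreement with the superdiffeomorphism parameters in Eq.~(3.9) of \cite{dWPP}.

{\it $\kappa$--symmetry.} Let $\Gamma'$ be built from $e'$, and let $\eta'(x)$ be
any spinor with $\hat\eta'=(1+\Gamma')\kappa$. Take $\zeta=A'^{-1}\eta'$, where
$A'$, $b'$ and $Y'$ are now evaluated at $\phi'$. By Sec.~III,
\begin{equation}
\delta\phi'=\delta_{\eta'}\phi'+B_{b'(\zeta)}\phi'=G_{\lambda'(\zeta)}\phi',\qquad
\delta\hx^\mu=-\hat\xi'^\mu(\zeta)
\end{equation}
is a symmetry of $S_u[\phi',\hx]$. By (\ref{key}) it is a symmetry of $S$ for any
choice of $\delta\ep$, and we choose $\delta\ep=\zeta$. Eqs.~(\ref{duh}) and
(\ref{dec}) then give
$\delta\phi'=DU_\ep\,\delta\phi+G_{\lambda'(\zeta)}\phi'+Y'_\zeta\phi'$. In the
original variables the symmetry is therefore
\begin{equation}\label{ka}
\Delta_\kappa\phi=Y''_\zeta\phi:=-(DU_\ep)^{-1}Y'_\zeta\phi',\qquad
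\Delta_\kappa\hx^\mu=-\hat\xi'^\mu(\zeta),\qquad\Delta_\kappa\ep=\zeta .
\end{equation}
By (\ref{ideal}), $Y''_\zeta\phi\approx0$. When $\phi$ solves the free equations,
(\ref{ka}) leaves it fixed, and acts on $(\hx,\hth)$ exactly as (\ref{kBST}) (see
Appendix A).

The case $\kappa=0$ of (\ref{ka}) is nontrivial. It corresponds to an arbitrary
$\zeta$ with $\hat\zeta=0$, and it moves neither $\hx$ nor $\hth$. Thus {\sl the
continuation of $\hth$ away from $W$ is pure gauge}.

{\it Elimination of $\ep$.} We now impose $\ep=\ep[\hth,\hx,e]$. Let $\Delta$ be
either (\ref{ls}) or (\ref{ka}). It fails to preserve this condition by
\begin{equation}
\rho=\delta\ep[\Delta\hth,\Delta\hx,\Delta e]-\Delta\ep .
\end{equation}
Both $\ep$ and $\ep[\hth,\hx,e]$ restrict identically to $\hth$ on $W$, so
$\hat\rho=0$. Add to $\Delta$ a $\kappa=0$ transformation with parameter $\zeta$.
The sum preserves the condition if
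\begin{equation}\label{comp}
\zeta=\rho+\delta\ep[0,0,Y''_\zeta e].
\end{equation}
The last term is linear in $\zeta$, vanishes on $W$ and contains a factor $\hth$.
Hence (\ref{comp}) is solved by a finite iteration, and its solution has compact
support and obeys $\hat\zeta=0$. The added transformation does not alter
$\Delta\hx$ or $\Delta\hth$, and it changes $\Delta\phi$ by $Y''_\zeta\phi\approx0$.

All the terms $Y$ and $Y''$ contain $\ep$ or its derivatives, and so vanish outside
$\cT$. We conclude that {\sl the action (\ref{S}) is exactly invariant under local
supersymmetry and $\kappa$--symmetry, with}
\begin{equation}\label{B}
\Delta_\eta\phi\approx\delta_\eta\phi,\qquad\Delta_\kappa\phi\approx0,
\end{equation}
{\sl and with equality in (\ref{B}) outside $\cT$}. This proves (B).

In the usual Noether procedure, a worldvolume term proportional to $\cE_i$ is
cancelled by adding a delta function to $\delta\phi^i$. Such terms lead to
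$\delta(0)$ at the next step ({\it cf.} \cite{HW}). The transformations above take
smooth fields to smooth fields, and no product of distributions has been used.

\subsection{The bulk transformations must be modified}

Let $f$ stand for either of the fermions $\psi$, $\hth$. Suppose that
$S^\sharp[\phi,\hx,\hth]$ is a local worldvolume functional which equals $S_0$ at
$\hth=0$ and is invariant under reparametrizations and the $B_b$. Suppose also that
$S_{SG}+S^\sharp$, and hence $S^\sharp$ itself, is invariant under local
transformations, linear in $\eta$, of the form
\begin{equation}\label{naive}
\Delta_\eta\phi=\delta_\eta\phi,\qquad
\Delta_\eta\hth=-\hat\eta+O(f^2),\qquad\Delta_\eta\hx=O(f).
\end{equation}
We shall reach a contradiction on the configuration
\begin{equation}\label{conf}
e^a=dx^a,\quad C=0,\quad\hx=(\sigma^0,\sigma^1,\sigma^2,0,\dots,0),\quad
\psi=x^3dx^4\,\chi,\quad\hth=\theta_0,
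\end{equation}
where $\chi$ and $\theta_0$ are constant spinors.

The part of $S^\sharp$ quadratic in $f$ is $S^{(2)}=P(\hth,\psi)+Q(\hth)$, with $P$
bilinear and $Q$ quadratic. For the bosonic fields in (\ref{conf}) we have
$\delta S_0/\delta\hx=0$, and the terms of $\Delta_\eta S^\sharp=0$ linear in $f$
read
\begin{equation}
\delta_\eta S_0-P(\hat\eta,\psi)+P(\hth,d\eta)
-\int_W\hat\eta\,\frac{\delta Q}{\delta\hth}=0 .
\end{equation}
The terms linear in $\psi$ and those linear in $\hth$ vanish separately. The
former give, up to a total derivative,
\begin{equation}\label{P}
P(\hth,\psi)=-\frac T2\int_Wd^3\sigma\;\bar{\hth}(1-\Gamma)\gamma^m\hat\psi_m .
\end{equation}
The latter then give $\delta Q/\delta\hth=0$ for constant $\hth$. As $\hat\psi_m=0$
in (\ref{conf}), it follows that $\delta S^{(2)}/\delta\hth=0$ there.

Now take the commutator of two transformations (\ref{naive}), with parameters
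$\eta_1$ and $\eta_2$, and subtract the supersymmetry and the bosonic gauge
transformation that appear in (\ref{alg}). What remains is a symmetry of
$S^\sharp$. It acts on $\phi$ as $K=K(\eta_1,\eta_2)$, and on the membrane by
compactly supported variations $\delta\hx=z_0+z_2+\dots$ and
$\delta\hth=\vartheta_1+\dots$, where the subscript is the order in $f$.

At order zero, $\int z_0\,\delta S_0/\delta\hx=0$ for all $\hx$. Varying this
identity about the plane in (\ref{conf}) shows that the normal components of $z_0$
obey the wave equation. Having compact support, they vanish, and $z_0$ is tangent
to $W$. At order two,
\begin{equation}
P(\hth,K\psi)+\int_W\Big(z_0\frac{\delta S^{(2)}}{\delta\hx}
+\vartheta_1\frac{\delta S^{(2)}}{\delta\hth}
+z_2\frac{\delta S_0}{\delta\hx}\Big)=0 .
\end{equation}
The last two terms of the integrand vanish on (\ref{conf}). So does the first,
because reparametrization invariance expresses the tangential part of
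$\delta S^{(2)}/\delta\hx$ through $\delta S^{(2)}/\delta\hth$. We are left with
\begin{equation}\label{obs}
P\big(\theta_0,K(\eta_1,\eta_2)\psi\big)=0
\end{equation}
for all $\theta_0$, $\chi$, $\eta_1$ and $\eta_2$. The computation in Appendix B
shows that (\ref{obs}) is false.

Hence {\sl no local completion of the bosonic membrane action is invariant under
transformations of the form (\ref{naive})}. This is (C). In particular, the sum of
the CJS action and a BST action cannot have this invariance, however the
supervielbein and the three--form are continued off shell as local covariant
expressions in $\phi$.

\subsection{Equations of motion of the coupled system}

Let $J^0_i=\delta S_0/\delta\phi^i$ be the currents of the bosonic membrane. They
are supported on $W$, and the gravitino current is zero. Eq.~(\ref{key}) reads
\begin{equation}\label{var}
\delta S=\int d^{11}x\,\big(\cE_i(\phi')+J_i^0(\phi',\hx)\big)\,\delta\phi'^i
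+\int_W\frac{\delta S_0[\phi',\hx]}{\delta\hx^\mu}\,\delta\hx^\mu ,
\end{equation}
where $\delta\phi'=DU_\ep\,\delta\phi+\partial_\zeta\phi'$ with
$\zeta=\delta\ep[\delta\hth,\delta\hx,\delta e]$. At fixed $\delta\hx$ and
$\delta\hth$, the linear part of the map $\delta\phi\mapsto\delta\phi'$ is the
identity plus terms containing $\hth$. It is therefore invertible on compactly
supported variations, and $\delta\phi'$, $\delta\hx$ can be varied independently.
The complete set of equations of $S$ is thus equivalent to
\begin{equation}\label{eom}
\cE_i(\phi')+J^0_i(\phi',\hx)=0,\qquad
\frac{\delta S_0[\phi',\hx]}{\delta\hx^\mu}=0 .
\end{equation}

To write the bulk equations in the original fields, contract the first of
(\ref{eom}) with $DU_\ep v$, for a test field $v$, and use (\ref{inv}). This gives
the equivalent system
\begin{equation}\label{src}
\cE_i(\phi)+J_i=0,\qquad
J_i=\sum_{n=0}^{64}\frac1{n!}\,
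\frac{\delta\,(\delta_\ep^nS_0)}{\delta\phi^i}\bigg|_{\ep=\ep[\hth,\hx,e]},
\end{equation}
where the functional derivative is taken at fixed $\ep$. {\sl Eqs.~(\ref{src}) are
the Einstein, Rarita--Schwinger and three--form equations with the supermembrane
sources to all orders in $\hth$.} Each source is a finite sum of derivatives of the
delta function of $W$. For instance, (\ref{S2}) gives
\begin{equation}
e\,\gamma^{\mu\nu\rho}\cD_\nu\psi_\rho=\frac T4\int_Wd^3\sigma\sqrt{-g}\;
\partial_m\hx^\mu\,\gamma^m(1-\Gamma)\hth\;\delta^{11}(x-\hx)+O(\hth^2),
\end{equation}
which is the order discussed in \cite{BdA}.

The equation for $\hth$ is not independent. Contract the first of (\ref{eom}) with
$\delta_\eta\phi'$. The supergravity term drops out by (P1), and (\ref{dS0}) leaves
\begin{equation}\label{dirac}
(1-\Gamma')\gamma'^m\hat\psi'_m=0,\qquad
\hat\psi'_m=\hat\psi_m+\cD_m\hth+O(\hth^2).
\end{equation}
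For a test membrane in an on--shell background, (\ref{pull}) identifies
(\ref{dirac}) with the full fermionic BST equation.

\section{GAUGE FIXING AND OTHER INTERACTING SYSTEMS}

\subsection{The gauge $\hth=0$}

The change of variables $(\phi,\hx,\hth)\mapsto(\phi',\hx,\hth)$ is invertible.
Indeed, $\phi=U_{-\ep[\hth,\hx,e]}\phi'$ is solved by iteration, since each step
raises the Grassmann degree of the error. By (\ref{var}), in the new variables an
arbitrary shift of $\hth$ is a gauge symmetry. Scaling $\hth$ to zero at fixed
$\phi'$ and $\hx$ gives the finite gauge transformation
\begin{equation}
(\phi,\hx,\hth)\;\longmapsto\;(U_{\ep[\hth,\hx,e]}\phi,\;\hx,\;0).
\end{equation}
It changes the fields only inside $\cT$. Such a tube exists for every proper
embedding, so there is no condition on the topology of $W$ or on the number of
membranes.

Thus {\sl the gauge $\hth=0$ can be fixed globally and off shell, and it turns $S$
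into the action $S_u$ of supergravity coupled to bosonic membranes}. By
(\ref{eom}), no equation of motion is lost. This completes the proof of (D). The
interpretation of $S_u$ as a gauge fixed action, argued in \cite{BdA} from a
hypothetical superfield action, therefore holds without that hypothesis.

\subsection{Superparticles and other supergravities}

The proofs of (A), (B) and (D) use (P1)--(P4) and the off--shell invariance of $S_u$
under the $B_b$ and under the $\kappa$--like supersymmetry. They apply to any
supergravity and brane with these properties. For $N_Q$ supercharges, the bound 64
becomes $2N_Q$.

For the massless superparticle \cite{BS} in $D=11$ one starts from
$S_0=\frac12\int d\tau\,l\,\hat e_\tau^a\hat e_{\tau a}$. Its variation is
$\delta_\eta S_0=\frac12\int d\tau\,l\,\hat e_\tau^a\,\bar{\hat\eta}\gamma_a\hat\psi_\tau$.
For $\hat\eta=\hat e_\tau^a\gamma_a\kappa$ this is cancelled by
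$\delta l=l\,\bar\kappa\hat\psi_\tau$ \cite{BdAI}. The normal space of a null
worldline is not transverse to it, so we continue $\hth$ along the geodesics whose
initial directions are annihilated by an auxiliary covector $n_a(\tau)$, with
$n_a\hat e^a_\tau\neq0$. A variation of $n_a$ changes $\ep$ by a spinor that
vanishes on the worldline, and is compensated as in (\ref{comp}). Hence $n_a$ is
pure gauge, and (A), (B) and (D) hold for this system.

Our construction commutes with a circle action on $M$ and $W$, if the cutoff is
chosen invariant. Restricting it to invariant configurations, as in the double
dimensional reduction of \cite{DHIS}, gives a complete action for type IIA
supergravity coupled to superstrings.

Finally, consider minimal $D=4$, $N=1$ supergravity with its auxiliary fields,
which have weight 1. Here $K=0$, and the superspace of (P4) exists for every
$\phi$ \cite{WB,BAIL03}. All the corrections $Y$ vanish, and (\ref{pull}) holds off
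shell. Then $S_0[U_\ep\phi,\hx]$ is exactly the Brink--Schwarz action, and $S_{SG}$
is the Berezin integral of the superdeterminant of the supervielbein. In this case
{\sl our action is the WZ gauge form of the superfield action of} \cite{BAIL03}.
Sec.~VA gives the gauge equivalence found there, as an off--shell relation between
the actions, for any number of disjoint worldlines.

\section{CONCLUSIONS}

We have shown that a complete Lagrangian description of the
supergravity--superbrane interaction does not require auxiliary fields or a
superfield action for supergravity. For $D=11$ supergravity and supermembranes it
is given by (\ref{S}). This action has all 32 local supersymmetries and
$\kappa$--symmetry, reproduces the BST action in every on--shell background, yields
the sourced equations (\ref{src}), and has the supergravity--bosonic membrane action
as its gauge fixed form. The open algebra manifests itself in the corrections
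(\ref{B}) to the bulk transformations, and by Sec.~IVC some correction is
unavoidable.

These results have limits. The action is local, but the corrections to the bulk
transformations involve the continuation of $\hth$ into the tube. We have not
constructed an off--shell superspace for $D=11$ supergravity. Our identities hold
for smooth fields; as for any thin source in gravity, the solutions of (\ref{src})
are singular on $W$, and we have not addressed their regularization. The symmetry
and gauge fixing arguments need an embedded worldvolume, since a single spinor
$\ep(x)$ cannot take two different values where two sheets meet. Intersecting and
open membranes, as well as the magnetic coupling of the M5--brane, remain to be
treated.

\section*{APPENDIX A: THE $\kappa$--SYMMETRY ON THE MASS SHELL}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $\phi$ solve the free equations, so that $\phi'=s_\ep^*(E^a,\Psi,\mathbf{C})$
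and $Y'_\zeta\phi'=0$. Since $e'$ is invertible, along the section there is a
unique decomposition
\begin{equation}\label{split}
\zeta^\alpha\frac{\partial}{\partial\theta^\alpha}=s_{\ep*}u+v,\qquad i_vE^a=0,
\end{equation}
with $u$ a vector field on $M$. By (P4), $\partial_\zeta\phi'$ is the sum of the
diffeomorphism $u$, the supersymmetry with parameter $i_v\Psi$, a Lorentz
transformation and a three--form gauge transformation. By (\ref{duh}) and
(\ref{dec}) it also equals $G_{\lambda'(\zeta)}\phi'$. The difference is a compactly
supported gauge transformation that fixes $e'$ and $\psi'$. Its vector parameter is
$u-\xi'$ and its spinor parameter is $i_v\Psi-\eta'$.

Suppose that these two parameters and the Lorentz parameter are not all zero, and
take the lowest Grassmann degree at which one of them is present. At this degree
the terms containing $\psi'$ do not contribute. The vector is then a Killing vector
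of the body of the metric, and the spinor is parallel for the body of $\cD$. Both
vanish on an open set, hence everywhere on the connected manifold $M$. The Lorentz
parameter then vanishes as well, which is a contradiction.

Thus $u=\xi'$ and $i_v\Psi=\eta'$. Under (\ref{ka}), $\hat Z=s_\ep\circ\hx$ changes
by
\begin{equation}
\delta\hat Z=\zeta^\alpha\frac{\partial}{\partial\theta^\alpha}-s_{\ep*}\xi'=v .
\end{equation}
Since $\hat\eta'=(1+\Gamma')\kappa$, this is (\ref{kBST}).

\section*{APPENDIX B: THE NON--CLOSURE TERM ON THE WORLDVOLUME}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

We evaluate the left hand side of (\ref{obs}) on the configuration (\ref{conf}).
Let $m,n=0,1,2$ and $i,j=5,\dots,10$, and let $p,q$ run over both ranges. On $W$ we
have $\psi=0$ and $d\psi=dx^3dx^4\chi$. The gauge transformations in (\ref{alg})
change $\psi_m$ there by $\xi^\nu(\partial_\nu\psi_m-\partial_m\psi_\nu)=0$. Hence
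\begin{equation}\label{Kpsi}
K(\eta_1,\eta_2)\psi_m=(\delta_{\eta_1}\cA_m)\eta_2-(\delta_{\eta_2}\cA_m)\eta_1
\qquad\mbox{on }W .
\end{equation}

Put $y_a=\bar\eta\gamma_a\chi$ and $y_{ab}=\bar\eta\gamma_{ab}\chi$. On $W$, the
variation of the first of Eqs.~(\ref{omF}) is
$\delta\omega_{ab}\,dx^b=-\frac12y_a\,dx^3dx^4$. Its solution has
$\delta\omega_{pq}=0$ and
\begin{equation}
\delta\omega_{p3}=\tfrac14y_p\,dx^4,\qquad
\delta\omega_{p4}=-\tfrac14y_p\,dx^3,\qquad
\delta\omega_{34}=-\tfrac14y_p\,dx^p-\tfrac12y_3\,dx^3-\tfrac12y_4\,dx^4 .
\end{equation}
The variation of the second gives $\delta F_{pq34}=-\frac12y_{pq}$, the other
independent components being zero. If $F^{(k)}$ is the part of $F$ with $k$ indices
along $W$, Eq.~(\ref{calA}) gives
\begin{equation}
\gamma^mt_m=\frac1{288}\sum_k\big((3-k)-2k\big)\gamma^{bcde}F^{(k)}_{bcde}.
\end{equation}
Collecting these results,
\begin{equation}
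N(\eta):=\gamma^m\delta_\eta\cA_m
=-\tfrac1{16}\,\gamma^{34}\big(2\gamma^my_m-\gamma^{mn}y_{mn}+\gamma^{ij}y_{ij}\big).
\end{equation}
This matrix commutes with $\Gamma=\gamma_{012}$, and
\begin{equation}\label{trace}
{\rm tr}\big[\gamma_{3456}\,N(\eta)(1-\Gamma)\big]=-4\,\bar\eta\gamma_{56}\chi .
\end{equation}

Take $\eta_1=h\,\eta_+$ and $\eta_2=h\,\eta_-$, where $\eta_\pm$ are constant spinors
with $\Gamma\eta_\pm=\pm\eta_\pm$, and $h(x)$ is a real function of compact support
that is not identically zero on $W$. The factor $1-\Gamma$ in (\ref{P}) removes the
second term of (\ref{Kpsi}), and we obtain
\begin{equation}\label{final}
P\big(\theta_0,K(\eta_1,\eta_2)\psi\big)
=-T\;\bar\theta_0N(\eta_+)\eta_-\int_Wd^3\sigma\,h^2 .
\end{equation}
Let $\theta_0$, $\chi$, $\eta_+$ and $\eta_-$ be proportional to four different
Grassmann generators. Choose $\chi$ with $\bar\eta_+\gamma_{56}\chi\neq0$. By
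(\ref{trace}), $N(\eta_+)$ does not vanish on the subspace $\Gamma=-1$. Hence
$\eta_-$ and $\theta_0$ can be chosen so that (\ref{final}) is nonzero, which
contradicts (\ref{obs}).

\end{document}
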